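# Permissive Equilibria in Multiplayer Weighted Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A permissive equilibrium allows several moves after each history, in such a way that every selection of allowed moves is an equilibrium. Forbidding a move incurs a penalty. Goeminne and Monmege decided the existence of such equilibria under penalty bounds in reachability games, and left mean-payoff, discounted and shortest-path games open. We show that these three classes behave very differently. In mean-payoff games, the problem is NEXPTIME-complete for both Nash and subgame perfect equilibria, with total or mean penalties bounded in binary. In shortest-path games, it is undecidable, already for two players who have positive costs and must reach their targets. In discounted games whose factor is the inverse of an integer, it is TOWER-complete for Nash equilibria with bounded main penalties.

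## 1 Introduction

A synthesized controller is rarely run exactly as it was computed: an action may be unavailable, or a later design step may add constraints. It is therefore useful to compute a *multi-strategy*, which offers a set of actions and stays correct whichever of them is taken. Its permissiveness is measured by charging a *penalty* for each action that it forbids.

When several components pursue their own goals, correctness is expressed by Nash equilibria (NEs) or subgame perfect equilibria (SPEs). Goeminne and Monmege [18] call a profile of multi-strategies a *permissive* NE or SPE when all the strategy profiles it contains are NEs or SPEs. For reachability objectives and unary penalty bounds, they decide the existence of permissive equilibria in PSPACE. They propose mean-payoff, discounted and shortest-path games as further cases to study.

These games raise a new difficulty. A player who is offered two moves must be exactly indifferent between all the plays that may follow. In a reachability game, this fixes one bit. In a weighted game, it fixes a number that is not part of the input and that all later branches must share. We call this number a *commitment*.

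**Related works.** Permissive strategies were introduced for two-player parity games in [2]. Total and mean penalties come from [4, 5]. Multiple penalties are studied in [12], and templates for mean-payoff objectives in [1]. These works concern zero-sum games.

For ordinary equilibria in mean-payoff games, constrained existence is NP-complete for pure NEs [24], for SPEs [8, 9] and for weak SPEs [7]. In quantitative reachability games, it is NP-complete for NEs [11] and PSPACE-complete for SPEs [10]. We know of no earlier decidability result for permissive equilibria with quantitative payoffs.

**Contribution.** We study the three decision problems of [18], recalled in Section 3, and obtain the following results.

| Payoff | Permissive NEs | Permissive SPEs |
|---|---|---|
| Mean-payoff | NEXPTIME-complete | NEXPTIME-complete |
| Shortest-path, two players | undecidable | undecidable |
| Discounted, factor $1/p$, no retaliation bound | TOWER-complete | TOWER-hard |

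The main result is the first row. It allows binary bounds on total and mean penalties, both along the outcomes and after deviations. Its proof shows that a permissive equilibrium, which may use infinitely many real commitments, can be replaced by one described by exponentially many rational numbers subject to linear constraints.

Several ideas are borrowed. The treatment of repeated deviations follows the negotiation games of [8, 9, 17]. Ordering the successors to describe an opponent's choices comes from [5]. The NEXPTIME lower bound uses recursive halving as in [16], with the stack encoding of [22]. The undecidability proof is a two-dimensional version of the computation-table argument for existential countdown games [19]; see also [20]. For discounted games we use bounded carries as in [3], and yardstick formulas in the style of [6, 23].

Proofs that are only sketched in the body are given in full in the appendix.

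## 2 Multiplayer weighted games

A *game* has players $N=\{1,\dots,n\}$, a finite directed graph $(V,E)$ without deadlocks, a partition $(V_i)_{i\in N}$ of $V$, and an initial vertex $v_0$. We write $\mathrm{Succ}(v)$ for the set of successors of $v$. *Plays* and *histories* are the infinite and finite paths from $v_0$. A history belongs to the owner of its last vertex.

Each player $i$ has a function $g_i\colon E\to\mathbb Z$ and maximizes a payoff $\mu_i$ of one of the following kinds.

- *Mean-payoff:* $\mu_i(\rho)=\liminf_k \frac1k\sum_{t<k}g_i(\rho_t,\rho_{t+1})$.
- *Discounted*, with a rational factor $0<\delta<1$: $\mu_i(\rho)=\sum_t\delta^t g_i(\rho_t,\rho_{t+1})$.
- *Shortest-path*, with targets $F_i\subseteq V$: $\mu_i(\rho)$ is minus the *cost* of $\rho$. The cost is the sum of $g_i$ up to the first visit to $F_i$, or $+\infty$ if there is none.

Strategies are pure and may use the whole history. A profile is an *NE* if no player can increase his payoff by changing his own strategy. It is an *SPE* if this holds after every history.

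We use three known facts about finite weighted graphs.

**Fact A** [15]. If the minimizer of a two-player mean-payoff game can ensure a payoff at most $\alpha$ from every vertex, he has a positional strategy under which every cycle has mean at most $\alpha$.

**Fact B** [14], as stated in [9]. Consider a strongly connected graph with vector weights. The vectors of liminf averages of its infinite paths are exactly the coordinatewise minima of finite nonempty subsets of the convex hull of its simple-cycle means.

**Fact C** [25]. Consider a two-player game in which the first player's objective is a conjunction of conditions "the liminf average of $f$ is nonnegative" and "the limsup average of $f$ is nonnegative", for integer weight functions $f$. From each vertex, either he has a winning strategy or his opponent has a positional winning strategy.

## 3 Permissiveness in strategies

A *multi-strategy profile* $\Theta$ maps each history $h$, ending in $v$, to a nonempty set $\Theta(h)\subseteq\mathrm{Succ}(v)$. The edges $(v,u)$ with $u\notin\Theta(h)$ are *blocked* at $h$. A strategy profile is *consistent* with $\Theta$ if it never selects a blocked edge. We call $\Theta$ a *permissive NE* (*SPE*) if every consistent profile is an NE (SPE).

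Let $\mathrm{Out}(h)$ be the set of plays that extend $h$ and take no blocked edge after $h$. The *outcomes* of $\Theta$ are the plays in $\mathrm{Out}(v_0)$. Their prefixes form the *main tree*.

The game also has penalty weights $w\colon E\to\mathbb N$. At a history $h$ ending in $v$, the owner of $v$ pays $\mathrm{pen}(v,\Theta(h))$, where
$$\mathrm{pen}(v,A)=\sum_{u\in \mathrm{Succ}(v)\setminus A}w(v,u).$$
In a play of $\mathrm{Out}(h)$, the *total penalty* of a player is the sum of what he pays from $h$ on. His *mean penalty* is the limsup of his average payment per step.

**Definition 1 (Thresholds).** Let $m,r\in(\mathbb N\cup\{\infty\})^N$ and $\bar m,\bar r\in(\mathbb Q\cup\{\infty\})^N$. The profile $\Theta$ *respects* these thresholds if:

- (*main penalties*) every outcome has total penalties at most $m$ and mean penalties at most $\bar m$;
- (*retaliation penalties*) for every $h$ outside the main tree, every play of $\mathrm{Out}(h)$ has total penalties at most $r$ and mean penalties at most $\bar r$.

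Taking $\bar m=\bar r=\infty$ gives the constraints of [18]. We allow finite $\bar m,\bar r$ only in mean-payoff games. All numbers are written in binary.

**Example 2.** In a mean-payoff game, player 1 chooses between a sink that pays him $1$ per step and a region controlled by player 2. There, player 2, whose own rewards are zero, can give player 1 any average in $[0,2]$. An ordinary NE may enter this region with any average in $[1,2]$. A permissive NE that allows both moves must give exactly $1$.

A *box* is a product of closed intervals, one per player, with rational or infinite endpoints. Below, "equilibrium" means either NE or SPE.

**Problem 1 (Constrained penalty).** Is there a permissive equilibrium that respects the given thresholds?

**Problem 2 (Weakly winning).** Is there one such that, in addition, some outcome has its payoff vector in a given box?

**Problem 3 (Strongly winning).** Is there one such that, in addition, every outcome has its payoff vector in a given box?

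In shortest-path games we follow [18] and replace the box by a set of players who must reach their targets. With infinite thresholds, Problem 3 is the constrained existence problem for ordinary equilibria.

## 4 Characterizations of permissive equilibria

### 4.1 Stable histories

We first adapt the resistance to internal and external deviations of [18] to arbitrary payoffs. Let $\mathrm{Dev}_i(h)$ be the set of plays that extend $h$ and in which, after $h$, only player $i$ may take blocked edges. Let $D_i(h)=\sup\{\mu_i(\rho)\mid\rho\in\mathrm{Dev}_i(h)\}$.

A history $h$ of player $i$, ending in $v$, is *stable* if:

- **(S1)** when $|\Theta(h)|\ge2$, the payoff $\mu_i$ is constant on $\mathrm{Out}(h)$;
- **(S2)** for every edge $(v,u)$ blocked at $h$ and every $\rho\in\mathrm{Out}(h)$, we have $D_i(hu)\le\mu_i(\rho)$.

**Lemma 3.** *The profile $\Theta$ is a permissive NE iff every history of its main tree is stable. It is a permissive SPE iff every history is stable.*

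*Proof.* Suppose that $\Theta$ is a permissive equilibrium. Let $h$ be a history of player $i$, taken in the main tree in the case of NEs. Take $u\in\Theta(h)$, a successor $u'\ne u$, and plays $\rho\in\mathrm{Out}(hu)$ and $\rho'\in\mathrm{Dev}_i(hu')$.

Some consistent profile follows $\rho$ from $h$ (from $v_0$ in the case of NEs), while the players other than $i$ follow $\rho'$ from $hu'$. Player $i$ can deviate to $\rho'$, so $\mu_i(\rho')\le\mu_i(\rho)$. This gives (S2). Applied in both directions, it shows that plays of $\mathrm{Out}(h)$ through different successors give $i$ the same payoff, which yields (S1).

Conversely, let a consistent profile produce $\rho$ from $h$, where $h=v_0$ in the case of NEs. Let a deviation of player $i$ produce $\rho'\neq\rho$. Their longest common prefix $h_1$ belongs to $i$. If $\rho'\in\mathrm{Out}(h)$, then (S1) at $h_1$ gives $\mu_i(\rho')=\mu_i(\rho)$.

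Otherwise, $\rho'$ takes its first blocked edge after $h$ at a history $h_2$ of $i$ that extends $h_1$. By (S2), $\mu_i(\rho')\le\mu_i(\rho'')$ for all $\rho''\in\mathrm{Out}(h_2)$. If $h_2=h_1$, take $\rho''=\rho$. If not, then $|\Theta(h_1)|\geq 2$, and (S1) gives $\mu_i(\rho'')=\mu_i(\rho)$. ∎

### 4.2 Finite witnesses for mean-payoff games

Fix a mean-payoff game, thresholds, and two boxes $P,P'$. A *solution* is a permissive equilibrium that respects the thresholds, with all outcome payoffs in $P$ and some outcome payoff in $P'$. This covers the three problems. Let $T$ be the largest finite entry of $m$ and $r$, or $0$ if there is none.

**Configurations and moves.** Fix a set $E_0\subseteq E$ of edges that may be blocked, and an infinite set $X$ of variables. A *configuration* $s=(v,B,b,c)$ consists of:

- a vertex $v$;
- a set $B\subseteq E_0$ of edges blocked so far;
- remaining budgets $b\in\{0,\dots,T,\infty\}^N$;
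- a partial map $c\colon N\rightharpoonup X$ that names the commitments.

The triple $(B,b,c)$ is the *stage* of $s$.

Let $v\in V_j$. A *move* at $s$ is a pair $(A,c')$ such that $\emptyset\ne A\subseteq\mathrm{Succ}(v)$, the set $B_A=\{(v,u)\in E\mid u\notin A\}$ is included in $E_0$, and $\mathrm{pen}(v,A)\le b_j$. If $|A|\ge2$ and $j\notin\mathrm{dom}\,c$, the move is *committing*, and $c'$ extends $c$ by assigning a variable to $j$. Otherwise $c'=c$.

The *regular successors* of the move are the configurations $(u,B\cup B_A,b',c')$ for $u\in A$. Here $b'$ is $b$ with $b_j$ decreased by $\mathrm{pen}(v,A)$. The move *keeps the stage* if these successors have the same stage as $s$.

**Modes and arenas.** Mode $0$ describes the main tree and has initial configuration $(v_0,\emptyset,m,\emptyset)$.

Each edge $e=(v,u)\in E_0$ is also a mode. It describes the retaliation against the owner $i(e)$ of $v$, and has initial configuration $\mathrm{root}(u)=(u,\emptyset,r,\emptyset)$. In mode $e$, a move $(A,c')$ at a vertex $v'$ of $i(e)$ also has the *deviation successors* $\mathrm{root}(u')$ for $u'\in\mathrm{Succ}(v')\setminus A$.

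An *arena* for a mode is a set $Z$ of configurations that contains the initial one, and in which every configuration has a *$Z$-move*, that is, a move whose successors all lie in $Z$. In an arena, *Prover* picks $Z$-moves and *Challenger* picks successors. This produces a *run*, which has a payoff vector $\mu$ and a vector $\pi$ of mean penalties.

In the absence of deviations, the stage changes only finitely often and never returns to an earlier value. A run with finitely many deviations therefore has a *final stage*.

**Numerical conditions.** Add variables $\lambda_e$ and $\alpha_e$ for $e\in E_0$. The first is the payoff that $i(e)$ must receive once $e$ is blocked. The second is the payoff to which he is held in mode $e$.

Fix a real valuation of all the variables, and identify each variable with its value. A run is *good for the stage* $(B,b,c)$ if:

- **(a)** in mode $0$, $\pi\le\bar m$ and $\mu\in P$; in mode $e$, $\pi\le\bar r$ and $\mu_{i(e)}\le\alpha_e$;
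- **(b)** $\mu_j=c(j)$ for all $j\in\mathrm{dom}\,c$, and $\mu_{i(f)}\ge\lambda_f$ for all $f\in B$.

For NEs, (b) is required only in mode $0$. This is the only difference between the two solution concepts. Being good does not depend on finite prefixes.

An *exit* is a configuration with a $Z$-move that does not keep the stage. A *preference* $o$ gives a linear order on each set $\mathrm{Succ}(v)$. An *$o$-path* uses only $Z$-moves $(A,c)$ that keep the stage, and always continues to the regular successor at the $o$-least vertex of $A$.

**Definition 4 (Witness).** A *witness* consists of a set $E_0$, a finite arena for each mode, and a valuation with $\alpha_e=\lambda_e$ for all $e\in E_0$, such that:

- **(C1)** In each arena, for every configuration $s$ and preference $o$, some $o$-path from $s$ either ends in an exit, or is infinite and good for the stage of $s$.
- **(C2)** In the arena $Z$ of each mode $e$, there is a choice $\tau$ of one $Z$-move per configuration such that, in the graph linking each $s$ to all successors of $\tau(s)$, every cycle has mean $g_{i(e)}$-reward at most $\alpha_e$.
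- **(C3)** In mode $0$, some run from the initial configuration is good for its final stage and has its payoff in $P'$.

Let $S=|V|\,2^{|E|}(T+2)^n$, which bounds the number of triples $(v,B,b)$. A witness is *small* if each arena has at most $(n+1)^2S^{n+1}$ configurations.

**Lemma 5.** *Fix $E_0$, a finite arena $Z$ for one mode and, if this mode is not $0$, a choice $\tau$. The valuations that satisfy the conditions among (C1)–(C3) concerning $Z$ form a finite union of projections of rational polyhedra. A nondeterministic procedure produces linear systems for exactly these polyhedra, in time polynomial in $|Z|$ and exponential in the input size.*

*Proof.* Condition (C2) says that $\alpha_e$ is at least the largest cycle mean of a fixed graph. This is a rational number computable in polynomial time.

For (C1), there are at most $|Z|\,(|V|!)^{|V|}$ pairs $(s,o)$. For each pair from which no $o$-path reaches an exit, choose a strongly connected component of the graph of $o$-paths that is reachable from $s$ and has an edge. We must express that this component contains a good infinite path.

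Weight each edge by the $n$ rewards and the $n$ negated penalties. The convex hull of the cycle means is the set of mean weights of the nonnegative circulations of total mass one. By Fact B, a vector $z=(\mu,-\pi)$ is thus attained iff there are $2n$ such circulations whose mean weights $y^1,\dots,y^{2n}$ satisfy
$$y^k\ge z\quad\text{and}\quad y^k_k=z_k\qquad(1\le k\le 2n).$$
These constraints, together with (a) and (b), are linear and non-strict.

Condition (C3) is handled in the same way in the graph of all $Z$-moves, where every strongly connected component lies within one stage. ∎

**Theorem 6.** *For NEs as well as for SPEs, the following assertions are equivalent:*

1. *There is a solution.*
2. *There is a small witness.*
3. *There is a witness with a rational valuation.*

*Proof sketch.* A solution induces possibly infinite arenas. These have a finite bisimulation quotient, which yields (C2). One committing move per configuration is then enough, which gives the size bound. Lemma 5 shows that optimal retaliation levels are attained and that the valuation can be chosen rational. Conversely, Fact C turns (C1) into strategies that produce good runs, and Prover alternates these strategies with $\tau$ to withstand infinitely many deviations. See Appendix A. ∎

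## 5 Computation of permissive equilibria

### 5.1 Decision problems over mean-payoff games

**Theorem 7.** *In mean-payoff games, Problems 1–3 are NEXPTIME-complete, for NEs and for SPEs. Hardness holds when all penalty weights are $1$, $m\in\{0,\infty\}^N$, and the other thresholds are infinite.*

*Proof of membership.* Guess $E_0$, an arena of size at most $(n+1)^2S^{n+1}$ for each mode, and the choices $\tau$. Guess one linear system for each arena, as in Lemma 5. Add the equations $\alpha_e=\lambda_e$ and test feasibility by linear programming. All these objects have exponential size, and Theorem 6 gives correctness. ∎

The lower bound uses commitments as memory. A *lock* of player $j$ is a vertex of $j$ with two successors, each of which has a single edge, leading to a common vertex. A *register game* is a mean-payoff or discounted game of the following form.

- Two players, *Chooser* and *Splitter*, have zero rewards.
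- The other players, called *registers*, own only locks. The four edges of a lock carry zero rewards, and each play visits at most one lock of each register.
- All penalty weights are $1$. The threshold $m_j$ is $\infty$ for Chooser and $0$ for everyone else. All other thresholds are infinite.

A strategy of Chooser is *coherent* if, after each history that is compatible with it and ends in a lock, all compatible continuations give the same payoff to the owner of that lock.

**Lemma 8.** *A register game is a positive instance of Problem 1, for NEs or for SPEs, iff Chooser has a coherent strategy.*

*Proof.* In a permissive NE that respects the thresholds, only Chooser blocks edges in the main tree. By (S1), any selection of his allowed moves is coherent.

Conversely, in the main tree, let Chooser follow a coherent strategy and let the other players allow everything. Outside the main tree, use a fixed positional strategy profile. The histories of Chooser and Splitter are stable because their payoffs are constant. The histories of a register are stable in the main tree by coherence. Outside it they are stable because his last choice affects no payoff. By Lemma 3 this is a permissive SPE, hence also a permissive NE. ∎

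*Proof sketch of hardness in Theorem 7.* The payoff of a register encodes a stack of exponential height. Chooser locks the middle configuration of a run of a two-stack machine, and Splitter selects one half of the run. After $k$ halvings, a gadget checks a single step. In this way $O(k)$ registers verify $2^k$ steps. See Appendix B.1. ∎

### 5.2 Decision problems over shortest-path games

**Theorem 9.** *In two-player shortest-path games with positive costs, Problems 2 and 3 are undecidable, for NEs and for SPEs. This holds with penalty weights in $\{0,1\}$, $m=0$, and either $r=0$ or $r=\infty$. If negative costs are allowed, Problem 1 is undecidable as well.*

*Proof.* Take a deterministic Turing machine started on a blank two-way tape, with its head on cell $0$. Let $C(t,x)\in\Gamma$ be the content of cell $x$ at time $t$, including the state if the head is there. There is a computable local rule $f$ with
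$$C(t+1,x)=f\big(C(t,x-1),\,C(t,x),\,C(t,x+1)\big).$$
Write $\gamma_0=C(0,0)$. We have $C(t,x)=\square$ whenever $|x|>t$.

*The game.* Edge costs are pairs, equal to $(1,1)$ unless stated otherwise. The game begins with a lock of player 1, then a lock of player 2, then a vertex $\mathit{start}$. There are also *claims* $[a,d]$ for $a\in\Gamma$ and $d\in\{-1,0,1\}$, where $d$ only serves to avoid parallel edges. The remaining vertices and edges are as follows.

- From $\mathit{start}$, an edge leads to $[a,0]$ for each letter $a$ that carries the halting state.
- From $[a,d]$, edges lead to a sink $\bot$ and to each *triple* $(a_{-1},a_0,a_1)$ that $f$ maps to $a$.
- From a triple, an edge of cost $(2+d,2-d)$ leads to $[a_d,d]$, for each $d$.
- From $[\gamma_0,d]$, an edge of cost $(4,4)$ leads to a vertex $\mathit{end}$.
- From $[\square,d]$, edges lead to vertices $O_k$ for $k\in\{\pm1,\pm2\}$. The vertex $O_k$ has a loop of cost $(3-\mathrm{sgn}\,k,\,3+\mathrm{sgn}\,k)$ and an edge of cost $(3-k,3+k)$ to $\mathit{end}$.
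- From $\mathit{end}$, edges lead to $f_1$ and $\bot$. From $f_1$, edges lead to $f_2$ and $\bot$. The vertex $f_2$ is a sink.

Let $F_i=\{f_i\}$, and require both players to reach their targets. Player 2 owns his lock and $\mathit{end}$, and player 1 owns everything else. Edges leaving a lock or a triple have penalty weight $1$, and all others have weight $0$.

*Realizing claims.* A claim is *realized with cost $y$* if the choices outside triples can be made so that every path from the claim reaches $\mathit{end}$ with accumulated cost exactly $y$. Define the injective map $\Phi(t,x)=(3t-x+4,\;3t+x+4)$. We show:

1. If $[a,d]$ is realized with cost $y$, then $y=\Phi(t,x)$ for some $t\in\mathbb N$ and $x\in\mathbb Z$ with $C(t,x)=a$.
2. If $|x|\le t+2$, then $[C(t,x),d]$ is realized with cost $\Phi(t,x)$.

We prove 1 by induction on $y_1+y_2$. The direct edge to $\mathit{end}$ costs $\Phi(0,0)$. A passage through $O_k$ with $t$ loops costs $\Phi(t,\,k+t\,\mathrm{sgn}\,k)$, and the corresponding cell is blank. If a triple is chosen, the induction hypothesis gives, for each $d$, a pair $(t_d,x_d)$ with $C(t_d,x_d)=a_d$ and
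$$y=\Phi(t_d,x_d)+(3+d,3-d)=\Phi(t_d+1,\;x_d-d).$$
By injectivity, $(t_d,x_d)=(t-1,x+d)$ for a single pair $(t,x)$. Hence $a=C(t,x)$.

We prove 2 by induction on $t$. If $|x|>t$, use $O_k$ with $k=x-t\,\mathrm{sgn}\,x$. If $t=x=0$, use the direct edge. Otherwise choose the true triple, and note that $|x+d|\le(t-1)+2$.

*From an equilibrium to halting.* Suppose that a permissive NE has main penalties $0$ and an outcome that visits both targets. Let $h$ be the prefix of this outcome that ends in its first claim. No edge leaving a lock or a triple is blocked in the main tree. By (S1) at the two locks, all plays of $\mathrm{Out}(h)$ have the same finite costs. The claim is therefore realized, and the machine halts by 1.

*From halting to an equilibrium.* Suppose that the machine halts. Always allow all edges at locks and triples. Elsewhere in the main tree, allow a single edge, so as to realize a true halting claim as in 2 and then follow $\mathit{end}\,f_1f_2$. Elsewhere outside the main tree, allow a single edge, namely the one to $\bot$ at $\mathit{end}$ and at $f_1$. All penalties are $0$, and all outcomes have the same finite costs.

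Condition (S1) holds, since the plays allowed from a lock or a triple outside the main tree all have infinite costs. Condition (S2) holds at $f_1$, where the cost of player 1 is already settled. At any other vertex, a player who takes a blocked edge cannot reach his target, because the other player moves to $\bot$ first. So this is a strongly winning permissive SPE.

*Negative costs.* Insert a vertex of player 1 just before $\mathit{start}$. Give it two edges of penalty weight $1$, one to $\mathit{start}$ and one to a new sink in $F_1\cap F_2$. Attach to $\mathit{start}$ two cycles of costs $(-1,0)$ and $(0,-1)$, with penalty weights $0$. The new sink and (S1) force all outcomes to have finite costs, so no winning constraint is needed. If the machine halts, the cycles can be repeated until both branches have equal costs. The rest of the argument is unchanged. ∎

### 5.3 Decision problems over discounted games

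TOWER is the class of problems solvable in time a tower of exponentials of elementary height. Completeness is under elementary reductions [21].

**Theorem 10.** *Consider discounted games with $r=\infty$. For every fixed rational factor $\delta$, Problems 1–3 are TOWER-hard, for NEs and for SPEs. If $1/\delta$ is an integer, they are TOWER-complete for NEs.*

*Proof sketch.* A commitment acts as an infinite sequence of digits that all branches read synchronously. For $\delta=1/p$, this reduces the problems to the monadic second-order theory of $(\mathbb N,<)$. Conversely, locks simulate existential quantifiers over sequences and Splitter simulates the operator "always". Nesting the two suffices to count up to a tower of exponentials. See Appendices B.2 and B.3. ∎

## 6 Conclusion

Offering a player a choice commits every later branch to a single payoff for him. In mean-payoff games these commitments interact only through linear constraints, and this determines the exact complexity of all three problems. Since NP $\ne$ NEXPTIME, permissive equilibria are provably harder than ordinary ones in these games. In discounted games, commitments act as quantified sequences. In shortest-path games, two of them address the computation table of a Turing machine.

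Some cases are not settled here. For discounted games we give no upper bound for SPEs, for finite retaliation thresholds, or for factors that are not inverses of integers. For shortest-path games with nonnegative costs, we do not settle Problem 1. We also do not treat timed games, the other extension proposed in [18].

## A Proofs of Section 4: Characterizations of permissive equilibria

We prove Theorem 6. The implication $(2\Rightarrow3)$ follows from Lemma 5, because a feasible rational linear system has a rational solution.

### A.1 From a solution to a small witness $(1\Rightarrow2)$

Let $\Theta$ be a solution, and let $E_0$ be the set of edges that it blocks at some history. For $e=(v,u)\in E_0$, define the real number
$$\lambda_e=\inf\{D_{i(e)}(hu)\mid e\text{ is blocked at }h\}.$$

**Step 1: possibly infinite arenas.** We label each history $h$ with a configuration $s_h$, starting from the initial configuration of mode $0$. The move at $h$ allows the set $\Theta(h)$. If it is committing, it uses a fresh variable $x_h$. We let $s_{hu}$ be the regular successor at $u$ if $u\in\Theta(h)$, and $\mathrm{root}(u)$ otherwise. The moves stay within the budgets because $\Theta$ respects $m$ and $r$.

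If a committing history $h$ of player $j$ is stable, give $x_h$ the constant value of $\mu_j$ on $\mathrm{Out}(h)$. Otherwise give it the value $0$.

Let $Z_0$ be the set of labels of the main tree. Fix $\varepsilon>0$. For $e=(v,u)\in E_0$, put $\alpha_e=\lambda_e+\varepsilon$, and choose a history $h_e$ at which $e$ is blocked and $D_{i(e)}(h_eu)\le\alpha_e$. Let $Z_e$ be the set of labels of the histories that extend $h_eu$ and are prefixes of plays in $\mathrm{Dev}_{i(e)}(h_eu)$. These sets are arenas. Condition (C3) holds, using an outcome with payoff in $P'$ and the verification of (a) and (b) below.

To check (C1), take one of the histories $h$ that define the arena, and a preference $o$. From $h$, follow $\Theta$ and always select the $o$-least allowed successor. If the stage changes, we have reached an exit. Otherwise we obtain an infinite $o$-path and a play $\rho\in\mathrm{Out}(h)$.

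Condition (a) holds for $\rho$ by the choice of $\Theta$ and $h_e$. Suppose that (b) is required. Each commitment and each blocked edge recorded in $s_h$ arose at a prefix $h'$ of $h$ with $\rho\in\mathrm{Out}(h')$. By Lemma 3, $h'$ is stable. Then (S1), (S2) and the definition of $\lambda$ give (b).

**Step 2: a positional retaliation.** Consider $Z=Z_e$. From each configuration, Prover can ensure $\mu_{i(e)}\le\alpha_e$ by following $\Theta$ from one of the defining histories with that label.

Define the *type* of a commitment map $c$ by downward induction on $|\mathrm{dom}\,c|$. It is the set of tuples $(v,B,b,A,\theta)$ such that $(v,B,b,c)\in Z$ has a $Z$-move $(A,c')$, where $\theta$ is the type of $c'$ if the move is committing, and $\theta=*$ otherwise. By the same induction, there are finitely many types.

Identify two configurations of $Z$ if they have the same $(v,B,b)$ and their maps have the same type. This is a bisimulation that preserves rewards. Indeed, corresponding moves have equivalent regular successors and identical deviation successors.

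The quotient is a finite mean-payoff game in which Prover can ensure a payoff at most $\alpha_e$ from everywhere. Take the positional strategy given by Fact A and lift it to a choice $\tau$ on $Z$. Every cycle under $\tau$ projects to a closed walk under that strategy, so (C2) holds.

**Step 3: pruning.** In each arena $Z$, select one committing $Z$-move at each configuration that has one. In a mode $e$, select $\tau(s)$ whenever this move is committing.

Let $\mathcal C$ be the least set of commitment maps such that:

- $\mathcal C$ contains the empty map and, in mode $0$, the at most $n$ other maps on the run used for (C3);
- if $c\in\mathcal C$ and $(A,c')$ is selected at some $(v,B,b,c)\in Z$, then $c'\in\mathcal C$.

Each map generates at most $S$ others, whose domains are larger. Hence $|\mathcal C|\le(n+1)^2S^n$. Let $Z'$ be the set of configurations of $Z$ whose map lies in $\mathcal C$. Then $|Z'|\le(n+1)^2S^{n+1}$.

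At a configuration of $Z'$, every non-committing $Z$-move is a $Z'$-move, and so is the selected move. Thus $Z'$ is an arena. Its exits and $o$-paths are those of $Z$ in the remaining stages. It also retains $\tau$, or the run used for (C3). So (C1)–(C3) are preserved.

**Step 4: removing $\varepsilon$.** Fix $e$, and apply Steps 1–3 with $\varepsilon=1/k$ for each $k\geq1$. The vector $\lambda$ does not depend on $k$. Up to renaming variables, there are finitely many pairs $(Z',\tau)$ of the bounded size, so one pair occurs for infinitely many $k$.

For this pair, consider the values of $(\lambda,\alpha_e)$ that extend to a valuation satisfying (C1) and (C2). By Lemma 5 they form a finite union of polyhedra, which is closed. This set contains $(\lambda,\lambda_e+1/k)$ for infinitely many $k$, hence it contains $(\lambda,\lambda_e)$.

Do this for each $e$, and rename the variables of $X$ so that different modes share none. We obtain a small witness. ∎

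### A.2 From a rational witness to a solution $(3\Rightarrow1)$

**Step 1: winning within a stage.** Fix an arena $Z$ and one of its stages. In the *stage game*, Prover uses the $Z$-moves that keep the stage, and Challenger picks regular successors. Prover wins if an exit is reached or if the run is good for the stage. We claim that he wins from every configuration.

Since the valuation is rational, goodness is a conjunction of conditions as in Fact C. In particular, $\mu_j\le\theta$ says that the limsup average of $\theta-g_j$ is nonnegative, and $\pi_j\le\theta$ says that the liminf average of $\theta$ minus the penalty of $j$ is nonnegative. Turn the exits into sinks of weight zero. If the claim fails at $s$, then by Fact C Challenger wins from $s$ with a positional strategy $\chi$. We convert $\chi$ into a preference $o$.

Consider a configuration of the stage that is not an exit, and let $\mathcal A$ be the family of sets that Prover may choose there. If its owner has no commitment, these sets are singletons, and any order will do.

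Otherwise $\mathcal A$ is closed under union. Indeed, a union blocks fewer edges, pays no more, creates no commitment, and has only successors that one of the two moves already had. As long as some member of $\mathcal A$ avoids $u_1,\dots,u_{k-1}$, put
$$A_k=\bigcup\{A\in\mathcal A\mid u_1,\dots,u_{k-1}\notin A\}\in\mathcal A,$$
and let $u_k$ be the vertex that $\chi$ picks from $A_k$. Take an order that begins with $u_1<u_2<\cdots$. The least element of any $A\in\mathcal A$ is then some $u_k$, and $A\subseteq A_k$.

Each vertex occurs in at most one configuration of the stage, so these orders define a preference $o$. Take the $o$-path from $s$ given by (C1), stopped at its first exit if there is one. Replace each of its sets $A$ by the corresponding $A_k$, leaving the moves of uncommitted owners unchanged. The new path is compatible with $\chi$, visits the same configurations, and has no larger penalties. It therefore reaches an exit or is good. This contradicts the choice of $\chi$ and proves the claim.

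Now let Prover play a winning strategy in the current stage game, change stage whenever he reaches an exit, and repeat. From each $s\in Z$, this gives a strategy $\sigma_s$ under which every run without deviations is good for its final stage.

**Step 2: a strategy for each mode.** In mode $0$, Prover follows the run given by (C3) as long as Challenger does. If Challenger leaves it for a configuration $s$, Prover switches to $\sigma_s$. Every run is good for its final stage, and one run has its payoff in $P'$.

In mode $e$, Prover plays in phases $k=1,2,\dots$. In phase $k$, he first follows $\tau$ until the average of $g_{i(e)}$ over the whole run so far is at most $\lambda_e+1/k$. This happens eventually, by (C2) and the finiteness of the arena. From the configuration $s$ then reached, he follows $\sigma_s$ until the next deviation, which ends the phase.

If there are infinitely many phases, then there are infinitely many deviations, and the liminf average of $g_{i(e)}$ is at most $\lambda_e$. Otherwise the run eventually follows some $\sigma_s$ without deviations. Consequently:

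$(\ast)$ In mode $e$, every run satisfies $\mu_{i(e)}\le\lambda_e$, and every run with finitely many deviations is good for its final stage.

**Step 3: the multi-strategy profile.** Along a history, we maintain a mode and a finite run compatible with Prover's strategy for that mode, starting in mode $0$. Let $\Theta(h)$ be the set $A$ of Prover's current move. The run is updated as follows.

- After an allowed edge, it continues to the regular successor.
- After a blocked edge $f$, if the current mode is an edge $e$ with $i(e)=i(f)$ and $\lambda_e\le\lambda_f$, it continues to the deviation successor.
- After any other blocked edge $f$, a new run starts in mode $f$.

In the last two cases, the new configuration is a root and has budgets $r$. For every $h$, each play of $\mathrm{Out}(h)$ continues the current run without further deviations, so that run is good for its final stage. The budgets and condition (a) show that $\Theta$ respects all the thresholds and satisfies the constraints $P$ and $P'$.

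Let $f=(v,u)$ be blocked at $h$, and let $j=i(f)$. After $hu$, the mode is an edge $e$ with $i(e)=j$ and $\lambda_e\le\lambda_f$. Along a play of $\mathrm{Dev}_j(hu)$, the mode changes only to edges of $j$ with strictly smaller $\lambda$. It is therefore eventually constant. By $(\ast)$ and prefix independence,
$$D_j(hu)\le\lambda_f.$$

Finally, let $h$ be a history of player $j$, taken in the main tree in the case of NEs. Let $(A,c')$ be the move at $h$, and let $\rho\in\mathrm{Out}(h)$. The final stage of the corresponding run records all edges blocked at $h$, and its commitment map extends $c'$.

By (b), $\mu_j(\rho)\ge\lambda_f$ for each edge $f$ blocked at $h$, which gives (S2). If $|A|\ge2$, then (b) also gives $\mu_j(\rho)=c'(j)$, which is (S1). By Lemma 3, $\Theta$ is a solution. ∎

## B Proofs of Section 5: Computation of permissive equilibria

Problem 1 is the case of Problems 2 and 3 with an unrestricted box. By Lemma 8, both remaining lower bounds therefore follow from reductions to the existence of a coherent strategy.

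### B.1 Hardness in Theorem 7

The input is a nondeterministic machine with two binary stacks, and an integer $k\ge1$ in unary. The question is whether the machine has a run of exactly $2^k$ steps from state $q_{\mathrm{in}}$ with empty stacks to state $q_{\mathrm f}$ with empty stacks. This is NEXPTIME-hard: two stacks simulate a tape, and an accepting machine can empty its stacks and then idle.

**Encoding stacks.** Put $\langle\epsilon\rangle=0$ and $\langle\beta s\rangle=(2\beta+1+\langle s\rangle)/4$ for $\beta\in\{0,1\}$. This is an injection of stacks into $[0,1)$. Each stack operation is associated with a segment of pairs $(x,x')$:

| Operation | Endpoints |
|---|---|
| do nothing | $(0,0)$ and $(1,1)$ |
| test emptiness | $(0,0)$ and $(0,0)$ |
| push $\beta$ | $(0,\frac{2\beta+1}4)$ and $(1,\frac{2\beta+2}4)$ |
| pop $\beta$ | $(\frac{2\beta+1}4,0)$ and $(\frac{2\beta+2}4,1)$ |

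The pair $(\langle s\rangle,x')$ lies in the segment iff the operation is enabled on $s$ and $x'$ encodes its result. In each case, the first endpoint is coordinatewise at most the second.

**Testing one step.** The registers are $(\ell,1)$ and $(\ell,2)$ for $0\le\ell\le k$. We write $x_\ell$ for the pair of their payoffs. Fix indices $a\ne a'$ and a transition of the machine. Consider the vectors of register payoffs in which:

- for $j=1,2$, the pair $(x_{a,j},x_{a',j})$ lies in the segment of the operation performed on stack $j$;
- all other coordinates lie in $[0,1]$.

This set is a product of $2k$ segments $[y,y']$ with $y\le y'$.

The *test* for $a,a'$ and this transition is a cycle of $2k$ diamonds owned by Chooser, one per segment. The two branches of a diamond have length two. Their first edges give the integer rewards $4ky$ and $4ky'$, respectively, to the registers concerned. All other rewards in the test are zero.

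A lap has length $4k$. Suppose that the second branch of a diamond is taken with liminf frequency $\theta$ over the laps. Since $y\le y'$, the registers concerned receive exactly $(1-\theta)y+\theta y'$. Thus the payoff vectors of plays in the test are exactly the points of the product.

**The game.** The game begins with locks of $(0,1)$ and $(0,2)$. Splitter then chooses between a sink with zero rewards and the claim $[0;0,q_{\mathrm{in}};0,q_{\mathrm f}]$. A general *claim* has the form $[\ell;a,q;a',q']$ with $a,a'\le\ell$. It asserts that state $q$ with stacks $x_a$ leads to state $q'$ with stacks $x_{a'}$ in $2^{k-\ell}$ steps.

For $\ell<k$, the claim is followed by locks of $(\ell+1,1)$ and $(\ell+1,2)$. Chooser then picks a state $q''$, and Splitter picks one of
$$[\ell+1;\,a,q;\,\ell+1,q'']\qquad\text{and}\qquad[\ell+1;\,\ell+1,q'';\,a',q'].$$

For $\ell=k$, we have $a\neq a'$. Chooser either enters the test for $a,a'$ and a transition from $q$ to $q'$, or moves to a sink with reward $-1$ for register $(0,1)$. All unspecified rewards are zero. The game has polynomial size.

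**Correctness.** Suppose that an accepting run exists. Chooser associates a portion of it with each claim reached, and always announces the true middle state. At depth $k$ he enters the test of the true transition. There he gives pair $0$ the payoff $(0,0)$. He gives each pair $\ell\geq 1$ the codes of the middle configuration of the portion that was current when this pair was locked. This strategy is coherent.

Conversely, fix a coherent strategy. The zero sink forces $x_0=(0,0)$ on all compatible plays, so the negative sink is never used. At a compatible history ending in a claim $[\ell;a,q;a',q']$, the values $x_0,\dots,x_\ell$ are the same on all compatible continuations.

We show by downward induction on $\ell$ that if $x_a$ encodes two stacks, then so does $x_{a'}$, and the assertion of the claim is true. For $\ell=k$, this is the property of the test. For $\ell<k$, follow the strategy to Splitter's vertex. His two successors share the values $x_0,\dots,x_{\ell+1}$. Apply the induction hypothesis to the first successor, and then to the second.

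At the initial claim, this yields an accepting run. ∎

### B.2 Membership in Theorem 10

Let $\delta=1/p$, and let $P,P'$ be boxes as in Section 4.2. Let $K=2\max_{i,e}|g_i(e)|$, which bounds all payoffs in absolute value. The *residual payoff* $x^t$ of a play is the payoff vector of its suffix from position $t$. It satisfies
$$x^{t+1}=p\,\big(x^t-g(\rho_t,\rho_{t+1})\big).$$

Let $\mathrm{val}_i(u)$ be the value for player $i$ of the zero-sum game from $u$ against all the others. It is rational and computable, and both sides have optimal strategies [26].

By Lemma 3, a tree of histories without leaves is the main tree of a permissive NE iff it satisfies (S1) and the following condition. Whenever player $i$ blocks $(v,u)$ at a node, every branch through this node gives him a residual payoff there of at least $g_i(v,u)+\delta\,\mathrm{val}_i(u)$. The condition is necessary because $i$ can play optimally from $u$. It is sufficient because, as $r=\infty$, the others can play optimally against the first deviator.

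**A safety game.** Prover builds such a tree against Challenger. A *state* records:

- the current vertex and the remaining budgets, initially $v_0$ and $m$;
- a box that must contain the residual payoff of every branch, initially $P\cap[-K,K]^N$;
- on one distinguished branch only, a second box, initially $P'\cap[-K,K]^N$;
- the set $C$ of committed players, initially empty, and an integer $z_j\in[-K-1,K]$ for each $j\in C$.

Each $j\in C$ also has a digit sequence $d^j\in\{0,\dots,p-1\}^\omega$, which is not part of the state. At time $t$, he is promised the residual payoff $z_j+\sum_{s\ge0}d^j_{t+s}\,p^{-s-1}$.

In a round, Prover picks a set $A$ of successors within the budget, and the budget is updated. If $|A|\geq2$ and the owner $j$ is not in $C$, Prover adds $j$ to $C$ and picks $z_j$ and $d^j$. The lower bounds due to the blocked edges are imposed on the first box. If the second box is present, Prover designates one successor in $A$ to inherit it.

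Challenger then picks $u\in A$. The boxes are mapped by $x\mapsto p(x-g(v,u))$ and intersected with $[-K,K]^N$. Each $z_j$ becomes $pz_j+d^j_t-pg_j(v,u)$. Prover loses if a box is empty or if some $z_j$ leaves its range.

If a play meets all its constraints, its residual payoffs stay in the boxes and equal the promised values, so Prover does not lose. Conversely, the update multiplies distances by $p$. If Prover never loses, then at each time $t$ the residual payoff is within $(2K+1)p^{-s}$ of each box and each promise, for every $s$. Since boxes are closed, all the constraints hold. Hence Prover wins iff the instance is positive.

**Definability.** All box endpoints are multiples of $1/D$, where $D$ is a common denominator of the initial endpoints and of the numbers $\delta\,\mathrm{val}_i(u)$. The set of states is therefore finite and of elementary size.

For each state $q$ with committed set $C$, we define a monadic second-order formula $\mathrm{Win}_q(t,(d^j)_{j\in C})$ over $(\mathbb N,<)$, by downward induction on $|C|$. Digit sequences are represented by tuples of sets. The formula asserts that there are sets $U_{q'}\subseteq\mathbb N$, one for each state $q'$ with committed set $C$, such that $t\in U_q$ and, whenever $t'\in U_{q'}$, one of the following holds:

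- Prover has a move without a new commitment whose successors $q''$ are all non-losing and satisfy $t'+1\in U_{q''}$;
- Prover has a move that commits a player $j$, and there exists $d^j$ such that all its successors $q''$ are non-losing and satisfy $\mathrm{Win}_{q''}(t'+1,(d^{j'})_{j'\in C\cup\{j\}})$.

The successors depend only on the move and on the digits at position $t'$. This formula describes the greatest fixed point that defines Prover's winning region. Its size is elementary, since the induction has depth $n$. Büchi's procedure [13] decides the sentence for the initial state in time a tower of exponentials of elementary height. ∎

### B.3 Hardness in Theorem 10

Consider temporal formulas over Boolean sequences, given by
$$\psi::=X\mid\neg X\mid\psi\wedge\psi\mid\psi\vee\psi\mid\bigcirc\psi\mid\mathsf G\psi\mid\exists X\,\psi.$$
Here $\bigcirc$ means "next" and $\mathsf G$ means "always". We rename bound variables so that each is quantified only once.

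**From formulas to register games.** Given a closed formula $\varphi$, we use one register for each variable. The game proceeds in rounds. Each round starts at a subformula or at an idle state $\top$, and the first round starts at $\varphi$. A round begins with a descent in the syntax tree:

- At a disjunction Chooser picks a side, and at a conjunction Splitter does.
- At $\exists X\,\psi$, a lock of $X$ leads to $\psi$.
- At $\mathsf G\psi$, Splitter either moves to $\psi$, or stops the descent, in which case the next round starts at $\mathsf G\psi$.
- At $\bigcirc\psi$, the descent stops and the next round starts at $\psi$.
- At a literal or at $\top$, the descent stops and the next round starts at $\top$.

Chooser then writes one bit for each variable $X$, by selecting a branch of a diamond with reward $0$ or $1$ for $X$. If the descent stopped at a literal on $X$, only the branch that makes this literal true is present. All other rewards are zero.

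We pad the rounds, using a counter in the vertices, so that they all have the same length $L$ with $\delta^L<1/2$, and so that each diamond occurs at a fixed offset. The payoff of $X$ is then a positive constant times $\sum_t\delta^{Lt}X_t$, where $X_t$ is the bit written in round $t$. This payoff determines the sequence $(X_t)_t$. A play never moves up the syntax tree, so it visits at most one lock of each register.

Suppose that $\varphi$ is true at time $0$. Chooser maintains an interpretation under which the current subformula is true at the current time. He extends it by a witness at each quantifier, and he selects true disjuncts. He writes the bits of this interpretation, and $0$ for the variables not yet locked. This strategy is coherent.

Conversely, fix a coherent strategy. At a compatible history that reaches $\psi$ in round $t$, every free variable of $\psi$ has been locked. All compatible continuations thus write the same sequence for it. We claim that $\psi$ is true at time $t$ under this interpretation, and argue by induction on $\psi$.

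Literals are enforced by the diamonds. The cases $\wedge$, $\vee$ and $\bigcirc$ are immediate. From $\mathsf G\psi'$, Splitter can reach $\psi'$ in any round $t'\ge t$. For $\exists X\,\psi'$, the locked sequence is a witness. Hence a coherent strategy exists iff $\varphi$ is true.

**Truth is TOWER-hard.** Weak until is expressible:
$$\psi\,\mathsf W\,\psi'\;=\;\exists Z\,\big(Z\wedge\mathsf G(\neg Z\vee\psi'\vee(\psi\wedge\bigcirc Z))\big).$$
So is every Boolean combination of formulas $X$ and $\bigcirc X$.

Let $H_0=1$ and $H_{k+1}=H_k2^{H_k}$. We build a formula $Y_k(X)$ saying that the next occurrence of $X$, strictly after the present time, is at distance exactly $H_k$. Given $Y_k$, the formula
$$J_k\psi=\exists Z\,\big(Y_k(Z)\wedge\bigcirc(\neg Z\,\mathsf W\,(Z\wedge\psi))\big)$$
says that $\psi$ holds $H_k$ steps from now.

Put $Y_0(X)=\bigcirc X$. The formula $Y_{k+1}(X)$ quantifies existentially over a separator $R$, a bit $U$ and a carry $C$. It is the conjunction of the following formulas, where $O$ abbreviates $U\wedge C\wedge\bigcirc R$:

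1. $R\wedge\mathsf G(\neg R\vee Y_k(R))$;
2. $\neg U\wedge\bigcirc(\neg U\,\mathsf W\,R)$;
3. $\mathsf G(\neg R\vee C)\wedge\mathsf G\big(\bigcirc R\vee(\bigcirc C\leftrightarrow(U\wedge C))\big)$;
4. $\mathsf G\big(((U\oplus C)\wedge J_kU)\vee(\neg(U\oplus C)\wedge J_k\neg U)\big)$;
5. $(\neg O\wedge\bigcirc\neg X)\,\mathsf W\,(O\wedge\bigcirc X)$.

Formula 1 cuts time into blocks of length $H_k$. Formulas 2–4 say that block $j$ contains $j\bmod 2^{H_k}$ in binary, least significant bit first. The overflow $O$ thus first holds at time $H_{k+1}-1$, and formula 5 places the next $X$ one step later. The size of $Y_k$ is $2^{O(k)}$.

Given $k\geq 2$ in unary and a deterministic Turing machine, it is TOWER-hard to decide whether the machine, started on a blank tape of $H_k-1$ cells, never rejects [21]. Concatenate its successive configurations, each preceded by $\#$. The resulting word is determined by its prefix $\#\gamma_0\square\cdots\square$ of length $H_k$, and by a local rule $f$ that gives the letter at position $t+1+H_k$ from those at positions $t,t+1,t+2$.

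Quantify existentially over one variable $X_a$ for each letter $a$, and take the conjunction of:

- a formula saying that exactly one $X_a$ holds at each time;
- $X_\#\wedge Y_k(X_\#)\wedge\bigcirc X_{\gamma_0}\wedge\bigcirc\bigcirc(X_\square\,\mathsf W\,X_\#)$;
- $\mathsf G(\neg X_a\vee\bigcirc\neg X_b\vee\bigcirc\bigcirc\neg X_c\vee\bigcirc J_kX_{f(a,b,c)})$ for all letters $a,b,c$;
- $\mathsf G\neg X_a$ for each letter $a$ that carries the rejecting state.

This closed formula is true iff the machine never rejects. The whole reduction takes exponential time, so it is elementary. ∎
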